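# Stability of Beckner's multilinear fractional Sobolev inequality, uniformly in the number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beckner proved a sharp fractional Sobolev inequality for functions of $m$ variables in $\mathbb R^n$, in which smoothness is measured by mixed differences. We add a remainder term whose constant does not depend on $m$. For every $1<p<n/s$, the deficit controls the energy-norm distance to product functions with the optimal exponent $\max\{2,p\}$. This follows from a two-sided estimate of the deficit, which also identifies the cases of equality. For $p=2$, the deficit controls the squared distance to the extremals, and the best constant is within a factor $10$ of the one-variable Bianchi–Egnell constant, for all $m$, all dimensions and all orders.

## 1. Introduction

All functions are real-valued. Let $0<s<1$, $1<p<n/s$ and $q=np/(n-sp)$. Let $S$ be the best constant in

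$$\iint\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\,dx\,dy\ \ge\ S\,\|v\|_{L^q(\mathbb R^n)}^p .$$

Give $\Omega=\mathbb R^n\times\mathbb R^n$ the measure $d\omega=S^{-1}|x-y|^{-n-sp}dx\,dy$, and put $Dv(x,y)=v(x)-v(y)$. For $f$ on $(\mathbb R^n)^m$, let $D^mf$ be the function on $\Omega^m$ obtained by applying $D$ in each variable. Set

$$[f]=\|D^mf\|_{L^p(\Omega^m)},\qquad W_m=\{f\in L^q(\mathbb R^{mn}):[f]<\infty\}.$$

Beckner's functional $I_{p,\alpha}(f)$ with $\alpha=(s,\dots,s)$ equals $S^m[f]^p$. His multilinear Bourgain–Brezis–Mironescu theorem [B, Theorem 2] is the sharp inequality

$$\delta(f):=[f]^p-\|f\|_q^p\ \ge\ 0. \tag{1.1}$$

He remarks there that "product functions will likely characterize results".

### Previous results

For $m=1$ and $p=2$, much is known for every order $0<s<n/2$. Normalize the norm $[\,\cdot\,]$ of $\dot H^s(\mathbb R^n)$ so that $\|v\|_q\le[v]$ is sharp. By Lieb [L], the extremals form the set $\mathcal M_{n,s}$ of *bubbles* $c(a^2+|x-b|^2)^{-(n-2s)/2}$. Let $\kappa(n,s)$ be the best constant in

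$$[v]^2-\|v\|_q^2\ \ge\ \kappa(n,s)\operatorname{dist}(v,\mathcal M_{n,s})^2 . \tag{1.2}$$

Here and below, $\operatorname{dist}$ refers to the norm $[\,\cdot\,]$.

- Bianchi and Egnell [BE] proved $\kappa(n,1)>0$. Chen, Frank and Weth [CFW] proved $0<\kappa(n,s)\le 4s/(n+2+2s)<1$.
- Dolbeault, Esteban, Figalli, Frank and Loss [DEFFL] proved $\kappa(n,1)\ge\beta/n$ with an absolute constant $\beta>0$. Chen, Lu and Tang [CLT1, CLT2] obtained the optimal order $1/n$ for every fixed $s$.
- Peteranderl, Wei and Wu [PWW] proved $\kappa(1,s)=4s/(3+2s)$ for $s$ close to $1/2$.

For the local inequality in $\dot W^{1,p}(\mathbb R^n)$, Figalli and Zhang [FZ] proved stability with the optimal exponent $\max\{2,p\}$.

For $m\ge2$, I know of no earlier remainder term in (1.1), for any $p$. Independence of $m$ is not automatic in such estimates. For example, the sharp quartic stability constant of the logarithmic Sobolev inequality on $\{-1,1\}^m$ is $2/(3m)$ [CLL].

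### New results

Let $\mathcal P_m$ be the set of product functions $v_1\otimes\dots\otimes v_m$ with $v_k\in W_1$. Using the Mazur map $\phi(t)=|t|^{p/2}\operatorname{sgn}t$, define

$$\Phi(f)=\phi(D^mf)\in L^2(\Omega^m),\qquad \mathsf d(f,h)=\|\Phi(f)-\Phi(h)\|_2 .$$

For $p=2$ we have $\mathsf d(f,h)=[f-h]$.

**Theorem A.** *Let $0<s<1$ and $1<p<n/s$. There is $C=C(n,s,p)$, independent of $m$, with the following properties.*

1. *For every $m\ge 1$ and $f\in W_m$ there is $h=t\,u_1\otimes\dots\otimes u_m$, with $u_k\ge0$, $[u_k]=1$ and $|t|\le[f]$, such that*
$$\mathsf d(f,h)^2+\delta(h)\le C\,\delta(f).$$
*Conversely, $\delta(f)\le C\big(\mathsf d(f,h)^2+\delta(h)\big)$ for every $h\in W_m$.*

2. *With $\bar p=\max\{2,p\}$, every nonzero $f\in W_m$ satisfies*
$$[f]^p-\|f\|_q^p\ \ge\ C^{-1}[f]^{p-\bar p}\operatorname{dist}(f,\mathcal P_m)^{\bar p}. \tag{1.3}$$

*For each $m\ge2$, the exponent $\bar p$ in (1.3) cannot be lowered.*

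Since $\delta(h)=|t|^p\big(1-\prod_k(1-\delta(u_k))\big)$, part 1 expresses the deficit, up to constants independent of $m$, through a distance to products and one-variable deficits.

**Corollary.** *Equality holds in (1.1) exactly for products of one-variable extremals. For fixed $m$, if $[f_j]=1$ and $\delta(f_j)\to0$, then the distance from $f_j$ to the set of extremals tends to $0$.*

For $p=2$ we obtain more, and we allow unequal dimensions and orders. Let $0<s_k<n_k/2$ and $q_k=2n_k/(n_k-2s_k)$. Let $H_k=\dot H^{s_k}(\mathbb R^{n_k})$, normalized as in (1.2), and let $[\,\cdot\,]$ be the norm of the Hilbert tensor product $\mathcal H=H_1\otimes\dots\otimes H_m$. Thus $[f]$ is a constant multiple of $\|\prod_k(-\Delta_k)^{s_k/2}f\|_2$. Define the mixed norm recursively by

$$\|f\|_{\mathbf q}=\big\|\,\|f(x_1,\cdot)\|_{(q_2,\dots,q_m)}\big\|_{L^{q_1}(dx_1)} .$$

When all $(n_k,s_k)=(n,s)$ with $s<1$, these are the two norms in (1.1), by the Aronszajn–Smith formula [B, Lemma 1].

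**Theorem B.** *Let $\mathcal M=\{U_1\otimes\dots\otimes U_m:U_k\in\mathcal M_{n_k,s_k}\}$ and $\kappa=\min_k\kappa(n_k,s_k)$. For all $f\in\mathcal H$,*

$$[f]^2-\|f\|_{\mathbf q}^2\ \ge\ \frac{\kappa}{10}\operatorname{dist}(f,\mathcal M)^2 . \tag{1.4}$$

*If all $(n_k,s_k)=(n,s)$, and $\mathcal P_m$ denotes the elementary tensors in $\mathcal H$, then also*

$$[f]^2-\|f\|_q^2\ \ge\ \frac{1-2^{-2s/n}}{5}\operatorname{dist}(f,\mathcal P_m)^2 . \tag{1.5}$$

*For every $m\geq 2$, neither constant can be increased by more than a factor $10$.*

Combined with [DEFFL, CLT1, CLT2], this shows that for fixed $s$ the best stability constant in Beckner's inequality with $p=2$ has exact order $1/n$, uniformly in $m$.

**Scope.** The constant in Theorem A comes from a one-variable compactness argument and is not explicit. For $p\ne2$ we do not prove a rate for the distance to the extremals, as opposed to products. Theorem A reduces that question to $m=1$. The endpoint $p=1$ of Beckner's theorem is not treated.

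**Method.** For Theorem A we remove the variables one at a time by random slicing. The errors form a forward martingale, a backward martingale and a drift, in the spirit of Lyons and Zheng [LZ]. A pathwise argument controls the drift. For Theorem B we run an induction on an auxiliary norm, which is a regularization of the squared distance of Lasry–Lions type [LL]. A model for both results is the Harrow–Montanaro product test [HM], which detects product quantum states with constants independent of the number of factors.

## 2. Preliminaries

In Sections 2–5, $C$ and the constants in $\asymp$ depend only on $n,s,p$. We set $W_0=\mathbb R$, with both norms equal to the absolute value, and let $\Omega^0$ be a point of mass one. The inequality $\|v\|_q\le[v]$ holds on all of $W_1$, because $C_c^\infty$ is dense there [BGV].

**Slices.** We recall Beckner's argument. For $f\in W_m$, $x\in\mathbb R^n$ and $\omega'\in\Omega'=\Omega^{m-1}$, put

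$$F(x,\omega')=\big(D^{m-1}f(x,\cdot)\big)(\omega'),\qquad g(x)=\|F(x,\cdot)\|_{p}=[f(x,\cdot)] .$$

By Fubini's theorem, $F(\cdot,\omega')\in W_1$ for a.e. $\omega'$. Minkowski's inequality gives

$$\|g\|_q^p\le\int\|F(\cdot,\omega')\|_q^p\,d\omega'\le\int[F(\cdot,\omega')]^p\,d\omega'=[f]^p .$$

Hence a.e. slice $f(x,\cdot)$ lies in $W_{m-1}$. Induction on $m$ and the triangle inequality in $L^p(\Omega')$ now give

$$\|f\|_q\le\|g\|_q\le[g]\le[f]. \tag{2.1}$$

In particular (1.1) holds on $W_m$.

**Elementary estimates.** Let $R(a,b)=|b|^p-|a|^p-p|a|^{p-2}a(b-a)$. For real $a,b$,

$$(\phi(a)-\phi(b))^2\asymp R(a,b)\asymp|a-b|^2(|a|+|b|)^{p-2}\asymp|b|^p+|2a-b|^p-2|a|^p . \tag{2.2}$$

This is clear for $a=0$. Otherwise we may take $a=1$, by homogeneity and symmetry. All four expressions are then continuous in $b$ and grow like $|b|^p$. They vanish only at $b=1$, and there exactly to second order.

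By (1.1), the convexity of $\|\cdot\|_q^p$ and (2.2), all $f,h\in W_m$ satisfy

$$\delta(f)\le\delta(f)+\delta(2h-f)\le2\delta(h)+[f]^p+[2h-f]^p-2[h]^p\le 2\delta(h)+C\,\mathsf d(f,h)^2 . \tag{2.3}$$

For a unit vector $\psi\in L^p(\Omega')$, let $\ell_\psi(\theta)=\int|\psi|^{p-2}\psi\,\theta$. This functional has norm one. If $\theta$ is also a unit vector, then

$$p\big(1-\ell_\psi(\theta)\big)=\int R(\psi,\theta)\asymp\|\phi(\psi)-\phi(\theta)\|_2^2 . \tag{2.4}$$

## 3. Near-extremal functions of one variable

Let $\mathcal N$ be the set of Borel functions $g:\mathbb R^n\to[0,\infty)$ in $W_1$ with $\|g\|_q=1$. For $g\in\mathcal N$ and $L>0$, put

$$G(x)=S^{-1}\int\frac{(g(x)-g(y))_+^p}{|x-y|^{n+sp}}\,dy,\qquad K_L(g)=\{x:G(x)<L\,g(x)^q\}.$$

Note that $\int G=[g]^p/2$. These definitions are covariant under the *symmetries* $g\mapsto\lambda^{n/q}g(\lambda\,\cdot+b)$.

We start with a level-set estimate of the kind used in [SV]. Let $a=g(x)>0$. If $g\le a/2$ on at least half of the ball $B(x,\sigma a^{-q/n})$, then

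$$G(x)\ge c\,\sigma^{-sp}a^{p+qsp/n}=c\,\sigma^{-sp}a^q,\qquad c=c(n,s,p)>0 .$$

Choose $\sigma$ so that $c\sigma^{-sp}=L$. Then for every $x\in K_L(g)$, the set

$$A_x=\{y\in B(x,\sigma a^{-q/n}):g(y)>a/2\},\qquad a=g(x),$$

fills at least half of that ball. Therefore

$$(a/2)^q|A_x|\ \ge\ \mu:=2^{-q-1}\sigma^n|B(0,1)| . \tag{3.1}$$

The next lemma is standard. Its proof combines Lieb's compactness argument [L] with hidden convexity [BF].

**Lemma 1.** *Let $g_j\in\mathcal N$ with $[g_j]\to1$. After applying symmetries and passing to a subsequence, $[g_j-U]\to0$, where $[U]=\|U\|_q=1$ and $U>0$ a.e.*

*Proof.* Since $\int G_j\to1/2$ and $\int g_j^q=1$, the set $K_1(g_j)$ is nonempty for large $j$. Using the symmetries, arrange that $0\in K_1(g_j)$ and $g_j(0)=1$. By the compact embedding of $W^{s,p}$ into $L^p$ on balls, a subsequence converges a.e. and in $L^p_{\rm loc}$ to some $U\in W_1$. By (3.1), $U\neq0$. The Brezis–Lieb lemma [BL] gives

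$$[g_j]^p=[U]^p+[g_j-U]^p+o(1),\qquad 1=\|U\|_q^q+\|g_j-U\|_q^q+o(1).$$

With $\tau=\|U\|_q^q\in(0,1]$, it follows that $1\ge\tau^{p/q}+(1-\tau)^{p/q}$. Hence $\tau=1$, $[U]=1$ and $[g_j-U]\to0$.

For positivity, let $w(x)=e^{-|x|^2}$ and $U_t=(U^p+tw^p)^{1/p}$ for $t>0$. The triangle inequality in two-dimensional $\ell^p$ gives

$$J_t:=|DU|^p+t|Dw|^p-|DU_t|^p\ge0 .$$

Since $[U_t]\ge\|U_t\|_q\ge1=[U]$, we have $\int J_t\,d\omega\le t[w]^p$. If $U(x)>0=U(y)$, then $DU_t(x,y)=U(x)-t^{1/p}w(y)+O(t)$, so $J_t(x,y)/t\to\infty$ as $t\to0$. By Fatou's lemma such pairs form a null set. Thus $U>0$ a.e. ∎

**Lemma 2.** *For each $L>0$ there are $\varepsilon_0,c_0>0$, depending only on $L,n,s,p$, with the following property. If $g\in\mathcal N$ and $[g]^p\le1+\varepsilon_0$, there is a probability density $\pi$ on $\mathbb R^n$ such that*

$$\frac{(g(x)-g(y))_+^{p-1}\,g(y)}{|x-y|^{n+sp}}\ \ge\ c_0\,g(x)^q\,\pi(y)\qquad\text{for all }x\in K_L(g),\ y\ne x. \tag{3.2}$$

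*Proof.* Otherwise there are $g_j\in\mathcal N$ with $[g_j]\to1$ for which no such density exists with $c_0=1/j$. The existence of $\pi$ is invariant under the symmetries, because $np/q+n+sp=2n$. By Lemma 1 we may therefore assume $g_j\to U$ in $L^q$, with $U>0$ a.e. In particular the functions $g_j^q$ are uniformly integrable and tight.

Let $x\in K_L(g_j)$ and $a=g_j(x)$. By (3.1), $\int_{A_x}g_j^q\ge\mu$, while $|A_x|\le|B(0,1)|\sigma^na^{-q}$. Uniform integrability gives $a\le a_1$, with $a_1$ independent of $j$ and $x$.

Choose a ball $B_0$ with $\int_{B_0^c}g_j^q\le\mu/2$ for all $j$. Then (3.1) gives $(a/2)^q|A_x\cap B_0|\ge\mu/2$. Hence $a\ge a_0$ for a fixed $a_0>0$, and $x$ lies within distance $\sigma a_0^{-q/n}$ of $B_0$. So all the sets $K_L(g_j)$ lie in one bounded set, and $a_0\le g_j\le a_1$ on $K_L(g_j)$.

Since $U>0$ a.e. and $U\in L^q$, there are $b_0>0$ and a bounded set $E$ of positive measure on which $2b_0\le U\le a_0/4$. For large $j$, the set $E_j=E\cap\{b_0\le g_j\le a_0/2\}$ has measure at least $|E|/2$. Then $\pi=\mathbf 1_{E_j}/|E_j|$ satisfies (3.2) with a positive constant independent of $j$. This is a contradiction. ∎

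## 4. Removing one variable

Let $m\ge1$ and $0\ne f\in W_m$, with $F$ and $g$ as in Section 2. Define

$$u=\frac g{\|g\|_q},\qquad d\nu=u^q\,dx,\qquad f_x=\frac{f(x,\cdot)}{u(x)},\qquad\varepsilon(f)=[f]^p-\|g\|_q^p\ge0 .$$

Then $\nu$ is a probability measure. For $\nu$-a.e. $x$ we have $f_x\in W_{m-1}\setminus\{0\}$, and

$$[f_x]^p=[f]^p-\varepsilon(f),\qquad\int\|f_x\|_q^q\,d\nu(x)=\|f\|_q^q . \tag{4.1}$$

Let $e=\Phi(u/[u])$, a unit vector of $L^2(\Omega)$. Define $\alpha,\beta\in L^2(\Omega')$ and remainders $\xi,\eta$ by

$$\begin{aligned}\Phi(f_x)&=\alpha+\xi_x,&&\int\xi_x\,d\nu(x)=0,\\ \Phi(f)&=e\otimes\beta+\eta,&&\int e(\omega)\,\eta(\omega,\cdot)\,d\omega=0.\end{aligned}\tag{4.2}$$

**Proposition 3.** *With this notation,*

$$\int\|\xi_x\|_2^2\,d\nu(x)+\|\eta\|_2^2+\int_{\Omega'}|\alpha-\beta|\,(|\alpha|+|\beta|)\ \le\ C\,\varepsilon(f).$$

*Proof.* Both sides are homogeneous of degree $p$ in $f$, so assume $\|g\|_q=1$. Write $\varepsilon=\varepsilon(f)$. Then $u=g$, we may take $g\in\mathcal N$, and

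$$1\le[g]^p\le[f]^p=1+\varepsilon .$$

Write $F(x,\cdot)=g(x)\theta_x$ with $\|\theta_x\|_p=1$, using a fixed unit vector where $g=0$. Let $\zeta_x=\phi(\theta_x)$. This is a unit vector of $L^2(\Omega')$, equal to $\Phi(f_x)$ for $\nu$-a.e. $x$. For a unit vector $z\in L^2(\Omega')$ put

$$X(z)=\int g(x)^q\|\zeta_x-z\|_2^2\,dx,\qquad Y(z)=\|\Phi(f)-\phi(Dg)\otimes z\|_2^2 .$$

Steps 1–3 produce a unit vector $z$ with

$$X(z)+Y(z)\le C\varepsilon. \tag{4.3}$$

For a pair $(x,y)$ with $g(x)\ge g(y)$, abbreviate

$$a=g(x),\qquad b=g(y),\qquad\Delta=a\theta_x-b\theta_y,\qquad\rho=\|\Delta\|_p\ge a-b .$$

Thus $\Delta=D^mf((x,y),\cdot)$. Let $\Omega_+=\{(x,y):g(x)>g(y)\}$.

**Step 1: a Picone identity.** Since $\Delta-(a-b)\theta_x=b(\theta_x-\theta_y)$, the definition of $R$ and (2.4) give

$$\rho^p-(a-b)^p=\int R\big((a-b)\theta_x,\Delta\big)+(a-b)^{p-1}b\int R(\theta_x,\theta_y).$$

This is a vector-valued form of the ground state substitution in [FS]. The integral of the left side over $\Omega_+$ is at most $[f]^p-[g]^p\le\varepsilon$. By (2.2),

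$$\int_{\Omega_+}\Big(\big\|\phi(\Delta)-(a-b)^{p/2}\zeta_x\big\|_2^2+(a-b)^{p-1}b\,\|\zeta_x-\zeta_y\|_2^2\Big)d\omega\le C\varepsilon. \tag{4.4}$$

**Step 2: every unit vector $z$ satisfies**

$$Y(z)\le C\big(\varepsilon+X(z)\big). \tag{4.5}$$

Write $z=\phi(\psi)$ with $\|\psi\|_p=1$, and set $v(x)=\frac12g(x)\big(1+\ell_\psi(\theta_x)\big)$. Then $0\le v\le g$ and

$$Dv=\tfrac12\big(a-b+\ell_\psi(\Delta)\big)\in[-\rho/2,\rho].$$

In particular $v\in W_1$. Since $\|v\|_q\le1$, Bernoulli's inequality and (2.4) give

$$[v]^p\ge\|v\|_q^p\ge\|v\|_q^q\ge1-\frac q2\int g^q\big(1-\ell_\psi(\theta_x)\big)dx\ge1-CX(z).$$

Therefore

$$[f]^p-[v]^p\le\varepsilon+CX(z). \tag{4.6}$$

Because $-\rho/2\le Dv\le\rho$, we have $\rho-|Dv|\ge(\rho-Dv)/3$. For $\rho>0$ it follows that

$$\rho^p-|Dv|^p\ge\rho^{p-1}(\rho-|Dv|)\ge\frac16\Big(\rho^{p-1}\big(\rho-(a-b)\big)+\rho^p\big(1-\ell_\psi(\Delta/\rho)\big)\Big).$$

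The first term in the bracket is at least $\frac1p\big(\rho^p-(a-b)^p\big)\ge\frac1p\big(\rho^{p/2}-(a-b)^{p/2}\big)^2$. By (2.4), the second is comparable to $\|\phi(\Delta)-\rho^{p/2}z\|_2^2$. Thus

$$\|\phi(\Delta)-\phi(Dg)\,z\|_2^2\le C(\rho^p-|Dv|^p).$$

This is trivial if $\rho=0$, and both sides are unchanged when $x$ and $y$ are exchanged. Integrating over $\Omega$ and using (4.6) proves (4.5).

**Step 3: choice of $z$.** By (4.4), (4.5) and the triangle inequality, every unit vector $z$ satisfies

$$\int G(x)\|\zeta_x-z\|_2^2\,dx=\int_{\Omega_+}(a-b)^p\|\zeta_x-z\|_2^2\,d\omega\le C_1\big(\varepsilon+X(z)\big),$$

where $C_1=C_1(n,s,p)$. Take $L=2C_1$ and $K=K_L(g)$. Outside $K$ we have $g^q\le G/L$, so the complement of $K$ contributes at most $(\varepsilon+X(z))/2$ to $X(z)$. Since $X(z)\le 4$ is finite,

$$X(z)\le\varepsilon+2\int_Kg(x)^q\|\zeta_x-z\|_2^2\,dx. \tag{4.7}$$

Let $\varepsilon_0$ be given by Lemma 2 for this $L$. If $\varepsilon>\varepsilon_0$, then $X(z)\le4\le C\varepsilon$ for every $z$. If $\varepsilon\le\varepsilon_0$, then (3.2) and (4.4) give

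$$\int\pi(y)\int_Kg(x)^q\|\zeta_x-\zeta_y\|_2^2\,dx\,dy\le C\varepsilon .$$

By (4.7), some $z=\zeta_y$ then has $X(z)\le C\varepsilon$. In both cases (4.5) gives (4.3).

**Step 4: conclusion.** By the orthogonality in (4.2),

$$X(z)=\int\|\xi_x\|_2^2\,d\nu+\|\alpha-z\|_2^2,\qquad Y(z)=\|\eta\|_2^2+\big\|\beta-[g]^{p/2}z\big\|_2^2 .$$

Also $([g]^{p/2}-1)^2\le[g]^p-1\le\varepsilon$. Hence

$$\int\|\xi_x\|_2^2\,d\nu+\|\eta\|_2^2+\|\alpha-\beta\|_2^2\le C\varepsilon. \tag{4.8}$$

For a.e. $\omega'$, Hölder's inequality and the one-variable Sobolev inequality give

$$Q(\omega'):=[F(\cdot,\omega')]^p-\int g^{q-p}|F(x,\omega')|^p\,dx\ \ge\ 0 .$$

Moreover $\int Q=\varepsilon$. By (4.2), pointwise in $\omega'$,

$$Q=\beta^2+\int\eta^2\,d\omega-\alpha^2-\int\xi_x^2\,d\nu .$$

Together with (4.8) this yields $\|\alpha^2-\beta^2\|_1\le C\varepsilon$. The proposition now follows from (4.8) and the identity

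$$|\alpha-\beta|(|\alpha|+|\beta|)=\max\{|\alpha^2-\beta^2|,\ (\alpha-\beta)^2\}. \qquad ∎$$

## 5. Proof of Theorem A

We may assume $[f]=1$.

### Random slicing

Put $f^0=f$. Given $f^{k-1}\in W_{m-k+1}\setminus\{0\}$, let $u_k,\nu_k,e_k,\varepsilon_k,\alpha_k,\beta_k,\eta_k$ be the objects attached to it in Section 4. Draw $x_k$ with law $\nu_k$, and set

$$f^k=(f^{k-1})_{x_k},\qquad\xi_k=\Phi(f^k)-\alpha_k .$$

All these objects are given by explicit integrals, so they are jointly measurable. Only $f^k$ and $\xi_k$ depend on $x_k$. The others depend on $x_1,\dots,x_{k-1}$ alone.

The final object $f^m$ is a real number. By (4.1),

$$\sum_k\varepsilon_k=1-|f^m|^p,\qquad|f^m|\le1,\qquad\mathbb E|f^m|^q=\|f\|_q^q .$$

Consequently

$$\mathbb E\sum_k\varepsilon_k\le1-\|f\|_q^q\le\frac qp\,\delta(f). \tag{5.1}$$

Let $E_0=1$ and $E_k=e_1\otimes\dots\otimes e_k$. Define random functions on $\Omega^m$ by

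$$Z_k=E_k\otimes\Phi(f^k),\quad\hat\alpha_k=E_k\otimes\alpha_k,\quad\hat\beta_k=E_k\otimes\beta_k,\quad\hat\xi_k=E_k\otimes\xi_k,\quad\hat\eta_k=E_{k-1}\otimes\eta_k .$$

Then $Z_0=\Phi(f)$. Since $\phi$ is multiplicative, $Z_m=\Phi(h)$ for the random product function

$$h=f^m\,\frac{u_1}{[u_1]}\otimes\dots\otimes\frac{u_m}{[u_m]} .$$

By (4.2), $Z_{k-1}=\hat\beta_k+\hat\eta_k$ and $Z_k=\hat\alpha_k+\hat\xi_k$. Hence

$$Z_k-Z_{k-1}=\hat\xi_k-\hat\eta_k+(\hat\alpha_k-\hat\beta_k). \tag{5.2}$$

### Three estimates

Set

$$M=\max_{0\le k\le m}\Big|\sum_{j\le k}\hat\xi_j\Big|,\qquad M'=\max_{0\le k\le m}\Big|\sum_{j>k}\hat\eta_j\Big|,\qquad T=\sum_k|\hat\alpha_k-\hat\beta_k|\,(|\hat\alpha_k|+|\hat\beta_k|).$$

We claim that

$$\mathbb E\int_{\Omega^m}\big(M^2+M'^2+T\big)\le C\,\mathbb E\sum_k\varepsilon_k. \tag{5.3}$$

For $T$, this follows from Proposition 3 and $\|E_k\|_2=1$.

For a.e. fixed point of $\Omega^m$, the $\hat\xi_k$ are martingale differences with respect to $x_1,\dots,x_m$, because $E_k$ does not depend on $x_k$. Doob's $L^2$ inequality gives $\mathbb E\int M^2\le4\sum_k\mathbb E\|\xi_k\|_2^2$, and Proposition 3 applies.

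For $M'$, fix $x_1,\dots,x_m$. Let $\Pi_k$ be the orthogonal projection of $L^2(\Omega^m)$ onto $E_k\otimes L^2(\Omega^{m-k})$. Every $H\in L^2(\Omega^m)$ satisfies

$$\big\|\max_k|\Pi_kH|\big\|_2\le2\|H\|_2. \tag{5.4}$$

Indeed, suppose first that every $e_j$ is nonzero a.e. Under the product probability measure with density $E_m^2$, the function $\Pi_kH/E_m$ is the conditional expectation of $H/E_m$ given $\omega_{k+1},\dots,\omega_m$. Then (5.4) is Doob's inequality. The general case follows by approximating each $e_j$ in $L^2$ by unit vectors that vanish nowhere, keeping $H$ fixed.

Take $H=\sum_j\hat\eta_j$. By (4.2), the $\hat\eta_j$ are mutually orthogonal and $\Pi_kH=\sum_{j>k}\hat\eta_j$. Hence $\int M'^2\le4\sum_j\|\eta_j\|_2^2$, and Proposition 3 completes the proof of (5.3).

### A pathwise bound

At every point, and for every outcome,

$$|Z_m-Z_0|\le4M+4M'+3\sqrt T. \tag{5.5}$$

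To see this, call an index $k$ *small* if $|\hat\alpha_k|+|\hat\beta_k|\le\sqrt T$. By the definition of $T$,

$$\sum_{k\text{ not small}}|\hat\alpha_k-\hat\beta_k|\le\sqrt T .$$

Any sum of consecutive $\hat\xi_k$ has absolute value at most $2M$, and any sum of consecutive $\hat\eta_k$ at most $2M'$. If no index is small, (5.5) follows by summing (5.2).

Otherwise let $i$ and $j$ be the first and last small indices. Then

$$Z_m-Z_0=\big(Z_{i-1}-Z_0-\hat\eta_i\big)+\big(\hat\alpha_j-\hat\beta_i\big)+\big(\hat\xi_j+Z_m-Z_j\big).$$

The middle bracket has absolute value at most $2\sqrt T$. By (5.2), each outer bracket consists of one block of consecutive $\hat\xi_k$, one block of consecutive $\hat\eta_k$, and terms $\hat\alpha_k-\hat\beta_k$ with $k<i$ or $k>j$. These indices are not small, so (5.5) follows.

### Parts 1 and 2

By (5.1), (5.3) and (5.5), $\mathbb E\,\mathsf d(f,h)^2\le C\delta(f)$. So some outcome satisfies $\mathsf d(f,h)^2\le C\delta(f)$. Inequality (2.3), with $f$ and $h$ exchanged, then gives $\delta(h)\le C\delta(f)$. The converse statement is (2.3) itself. This proves part 1.

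If $p\ge2$, (2.2) gives $[f-h]^p\le C\,\mathsf d(f,h)^2$. If $p<2$, (2.2) and Hölder's inequality give

$$[f-h]^2\le C\,\mathsf d(f,h)^2\,([f]+[h])^{2-p}.$$

Since $[h]\le[f]$, part 2 follows.

### Optimality of the exponent

Fix $m\ge2$, and let $U$ be a positive normalized extremal, as provided by Lemma 1. For $w\in W_1$ linearly independent of $U$ and small $t>0$, put

$$f_t=(U\otimes U+t\,w\otimes w)\otimes U^{\otimes(m-2)} .$$

Choose $l_1,l_2\in L^{q'}$ biorthogonal to $U,w$. Pairing with $l_i\otimes l_j\otimes l_1^{\otimes(m-2)}$, $i,j\in\{1,2\}$, defines a bounded linear map from $W_m$ to $2\times2$ matrices. It sends $f_t$ to $\operatorname{diag}(1,t)$ and every product function to a matrix of rank at most one. Therefore $\operatorname{dist}(f_t,\mathcal P_m)\ge ct$, where $c>0$ depends only on $m$ and on a bound for $\|l_i\|_{q'}$. On the other hand, (2.3) gives $\delta(f_t)\le C\,\mathsf d(f_t,U^{\otimes m})^2$.

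First take $w=\min\{U,\tau\}$ with $0<\tau<\operatorname{ess\,sup}U$. Then $|Dw|\le|DU|$, so (2.2) gives $\delta(f_t)\le Ct^2$. The exponent in (1.3) must therefore be at least $2$.

For $p>2$, take $w=U(\cdot-y)$. For large $|y|$ the $l_i$ can be chosen uniformly bounded. By (2.2),

$$\delta(f_t)\le Ct^p+Ct^2\Big(\int|Dw|^2|DU|^{p-2}d\omega\Big)^2 .$$

The integral tends to $0$ as $|y|\to\infty$. So the exponent must also be at least $p$. ∎

**Proof of the Corollary.** If $\delta(f)=0$ and $f\neq0$, part 1 gives $f=h$, and $\delta(h)=0$ forces each factor to be extremal. The converse is immediate.

Now let $[f_j]=1$ and $\delta(f_j)\to0$. The corresponding products $h_j=t_j\bigotimes_ku_{k,j}$ satisfy $[f_j-h_j]\to0$ and $\delta(h_j)\to0$. Hence $|t_j|\to1$ and $\|u_{k,j}\|_q\to1$ for each $k$. Apply Lemma 1 to each of the $m$ factors, along any subsequence. ∎

## 6. Proof of Theorem B

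### An abstract tensorization principle

For $1\le k\le m$, let $H_k\subset L^{q_k}(X_k)$ be a real Hilbert space of functions on a $\sigma$-finite measure space, with $2<q_k<\infty$ and $\|v\|_{q_k}\le[v]$. Let $\Sigma_k$ be a nonempty set of unit vectors in $H_k$.

Call $V\ge0$ *admissible* if its norm in the dual of $L^{q_k/2}$ is $1$. Define $A_V$ on $H_k$ by $\langle A_Vv,w\rangle=\int Vvw$. Assume that each $A_V$ is compact. Denote its eigenvalues by $\lambda_1\ge\lambda_2\ge\cdots$, and let $u$ be a unit eigenvector for $\lambda_1$.

**Proposition 4.** *Let $0<\kappa\le1$. Suppose that for every $k$ and every admissible $V$,*

$$1-\lambda_1\ge\kappa\operatorname{dist}(u,\mathbb R\Sigma_k)^2,\qquad1-\lambda_2\ge\kappa/2. \tag{6.1}$$

*Let $\mathcal C=\{t\,U_1\otimes\dots\otimes U_m:t\in\mathbb R,\ U_k\in\Sigma_k\}$. Then every $f\in H_1\otimes\dots\otimes H_m$ satisfies*

$$[f]^2-\|f\|_{\mathbf q}^2\ge\frac\kappa{10}\operatorname{dist}(f,\mathcal C)^2 .$$

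*Proof.* On the tensor product of any number of the factors, define

$$P(g)=\sup_{U_k\in\Sigma_k}\big|\big\langle g,\textstyle\bigotimes_k U_k\big\rangle\big|,\qquad\Gamma(g)^2=\tfrac35[g]^2+\tfrac25P(g)^2 .$$

Then $P$ is a seminorm, $P\le\Gamma\le[\,\cdot\,]$, and $\operatorname{dist}(f,\mathcal C)^2=[f]^2-P(f)^2$. Let $N$ be the norm dual to $\Gamma$, so that

$$N(f)^2=\sup_g\big(2\langle f,g\rangle-\Gamma(g)^2\big).$$

Taking $g=f$ for the lower bound, and using $\Gamma^2\ge\frac35[\,\cdot\,]^2$ for the upper bound, we get

$$[f]^2+\tfrac25\operatorname{dist}(f,\mathcal C)^2\le N(f)^2\le\tfrac53[f]^2. \tag{6.2}$$

Put $c=\kappa/4$. By (6.2) and density, it suffices to prove

$$\|f\|_{\mathbf q}^2+cN(f)^2\le(1+c)[f]^2 \tag{6.3}$$

for finite sums of elementary tensors. We use induction on the number of factors. With no factors, all three norms equal $|f|$.

For the inductive step, write $f(x)=f(x,\cdot)$ and $\mathbf q'=(q_2,\dots,q_m)$. By duality choose an admissible $V$ on $X_1$ with

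$$\|f\|_{\mathbf q}^2=\int V(x)\|f(x)\|_{\mathbf q'}^2\,dx .$$

Decompose $f=u\otimes h+r$, where $r$ is orthogonal to $u$ in the first variable. Then

$$\int V[f(x)]^2\le\lambda_1[h]^2+\lambda_2[r]^2,\qquad\int V u\,f(x)\,dx=\lambda_1h,\qquad\int Vu^2=\lambda_1 .$$

The triangle inequality for $N$ and Cauchy–Schwarz, applied to the middle identity, give $\int VN(f(x))^2\ge\lambda_1N(h)^2$. Applying the inductive hypothesis to each $f(x)$, we obtain

$$\|f\|_{\mathbf q}^2\le(1+c)\big(\lambda_1[h]^2+\lambda_2[r]^2\big)-c\lambda_1N(h)^2. \tag{6.4}$$

Next, with $\sigma=\operatorname{dist}(u,\mathbb R\Sigma_1)^2$, we claim that

$$N(f)^2\le(1+2\sigma)N(h)^2+2[r]^2. \tag{6.5}$$

Take $U\in\Sigma_1$ and put $t=1-\langle u,U\rangle^2$. Decompose an arbitrary $g$ as $u\otimes g'+\rho$, with $\rho$ orthogonal to $u$ in the first variable. Pairing with $U$ in the first variable gives

$$P(g)\ge\sqrt{1-t}\,P(g')-\sqrt t\,[\rho].$$

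By Cauchy–Schwarz,

$$(1-t)P(g')^2\le\big(P(g)+\sqrt t\,[\rho]\big)^2\le(1+4t)\big(P(g)^2+\tfrac14[\rho]^2\big).$$

Consequently

$$\Gamma(g)^2\ge\Gamma(g')^2-\frac{2t}{1+4t}P(g')^2+\frac12[\rho]^2\ge\frac{\Gamma(g')^2}{1+2t}+\frac12[\rho]^2 .$$

The last step uses $P\le\Gamma$ and $(1+2t)^2\ge1+4t$. Since $\langle f,g\rangle=\langle h,g'\rangle+\langle r,\rho\rangle$, it follows that $N(f)^2\le(1+2t)N(h)^2+2[r]^2$. Taking the infimum over $U$ proves (6.5).

Combining (6.4) and (6.5) gives

$$\begin{aligned}(1+c)[f]^2-\|f\|_{\mathbf q}^2-cN(f)^2\ \ge\ &(1+c)(1-\lambda_1)[h]^2-c(1-\lambda_1+2\sigma)N(h)^2\\&+\big((1+c)(1-\lambda_2)-2c\big)[r]^2 .\end{aligned}$$

The coefficient of $[r]^2$ is nonnegative, because $1-\lambda_2\ge2c$. By (6.1), $2c\sigma\le(1-\lambda_1)/2$. Using (6.2) and $c\le\frac14$, we conclude that

$$c(1-\lambda_1+2\sigma)N(h)^2\le\tfrac53\big(c+\tfrac12\big)(1-\lambda_1)[h]^2\le(1+c)(1-\lambda_1)[h]^2 .$$

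This proves (6.3). ∎

### Verification of (6.1)

Let $H=\dot H^s(\mathbb R^n)$ with $0<s<n/2$. Here $V\ge0$ is admissible when $\|V\|_{n/2s}=1$. The operator $A_V$ is compact: this follows from Rellich's theorem when $V$ is bounded with compact support, and in general by approximation in $L^{n/2s}$.

**Proof of (1.4).** Let $\Sigma$ be the set of positive bubbles of norm one. By Hölder's inequality and (1.2), every unit vector $v$ satisfies

$$\int Vv^2\le\|v\|_q^2\le1-\kappa\operatorname{dist}(v,\mathbb R\Sigma)^2. \tag{6.6}$$

Taking $v=u$ gives the first condition in (6.1).

For $U,U'\in\Sigma$, the Euler–Lagrange equation gives $\langle U,U'\rangle=\int U^{q-1}U'\ge0$. Hence $[U-U']\le\sqrt2$. Put $\chi(v)=\sup_{U\in\Sigma}\langle v,U\rangle$. The function $\chi(v)-\chi(-v)$ is continuous and odd, so it vanishes at some point $v$ of the unit circle in the span of the first two eigenvectors. At that point,

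$$\sup_{U\in\Sigma}|\langle v,U\rangle|=\tfrac12\big(\chi(v)+\chi(-v)\big)=\tfrac12\sup_{U,U'\in\Sigma}\langle v,U-U'\rangle\le\tfrac1{\sqrt2}.$$

Thus $\operatorname{dist}(v,\mathbb R\Sigma)^2\ge\frac12$, and (6.6) gives $\lambda_2\le\int Vv^2\le1-\kappa/2$. Proposition 4 now yields (1.4).

**Proof of (1.5).** Let $\Sigma$ be the whole unit sphere, so that the first condition in (6.1) is trivial. We show that $\lambda_2\le2^{-2s/n}$ by a nodal argument, as for the second Yamabe invariant [AH]. Assume $\lambda_2>0$.

The operator $A_V$ has the same nonzero eigenvalues as the operator $\mathcal K$ on $L^2(\{V>0\})$ with the positive kernel

$$c_{n,s}V(x)^{1/2}|x-y|^{2s-n}V(y)^{1/2}.$$

A top eigenfunction of $\mathcal K$ is strictly positive. Hence an eigenfunction $w$ for $\lambda_2$, orthogonal to it, changes sign. Positivity of the kernel, the dual Sobolev inequality and Hölder's inequality give

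$$\lambda_2\|w_\pm\|_2^2=\pm\langle w_\pm,\mathcal Kw\rangle\le\langle w_\pm,\mathcal Kw_\pm\rangle\le\|V^{1/2}w_\pm\|_{q'}^2\le\|V\mathbf 1_{\{\pm w>0\}}\|_{n/2s}\,\|w_\pm\|_2^2 .$$

One of the two norms $\|V\mathbf 1_{\{\pm w>0\}}\|_{n/2s}$ is at most $2^{-2s/n}$. So (6.1) holds with the constant $2(1-2^{-2s/n})\le1$, and Proposition 4 yields (1.5).

### The upper bounds

For (1.4), put an arbitrary function $v$ in the $k$-th factor and normalized bubbles in the others. The deficit and the distance to $\mathcal M$ equal those of $v$ in (1.2). Hence the best constant in (1.4) is at most $\min_k\kappa(n_k,s_k)$.

For (1.5), let $U$ be a normalized bubble, let $w=U(\cdot-y)$, and take $f=(U\otimes U+w\otimes w)\otimes U^{\otimes(m-2)}$. As $|y|\to\infty$,

$$[f]^2\to2,\qquad\|f\|_q^2\to2^{1-2s/n},\qquad\operatorname{dist}(f,\mathcal P_m)^2\to1 .$$

Hence the best constant in (1.5) is at most $2(1-2^{-2s/n})$. This completes the proof of Theorem B. ∎
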